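\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bV{{\mathbb V}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\fm{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title{Picard schemes over Dedekind rings}
\author{Claude}
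\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a flat separated commutative group scheme of finite type over
a Dedekind ring. We prove that $G$ is the scheme $\Pic^\tau$ of a
projective flat family with geometrically integral fibers, provided that
the abelian quotient of its generic fiber has semistable reduction. This
covers all affine $G$, and the N\'eron models of semistable abelian
varieties. If the ring contains $\bQ$, then every $G$ is the scheme
$\Pic^\tau$ of a projective flat family, whose fibers need not be
integral.
\end{abstract}

\section{Introduction and main results}

The line bundles that are numerically trivial on the fibers of a
projective flat morphism $X \to S$ are parameterized by a group functor
$\Pic^\tau_{X/S}$. If the geometric fibers are integral, this functor is
a separated commutative group scheme of finite type, and it equals
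$\Pic^0_{X/S}$ when its own fibers are connected. Brion asked which
groups occur in this way. Building on work of \"Onsiper \cite{Onsiper},
he realized every extension of an abelian scheme by the product of a
vector group and a quasi-split torus \cite[Thm.~1.1]{Brion}. Such groups
are smooth, their fibers are connected, and they do not degenerate. The
classical degenerating examples are the identity components of N\'eron
models of Jacobians, which Raynaud described as Picard schemes of regular
curves \cite{Raynaud}.

Here we consider arbitrary flat groups over a Dedekind ring. They may be
non-smooth or disconnected, and the structure of their fibers may jump.
Recall that a commutative group scheme of finite type over a field has a
quotient with affine kernel which is an abelian variety: apply
Chevalley's theorem \cite[9.2, Thm.~1]{BLR}, and multiply by a suitable
integer. This \emph{abelian quotient} is unique up to isogeny.

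\begin{theorem}\label{thm:first}
Let $R$ be a Dedekind domain with fraction field $K$, let $S = \Spec R$,
and let $G$ be a flat separated commutative $S$-group scheme of finite
type. Assume that the abelian quotient of $G_K$ has semistable reduction
over $S$. Then $G \cong \Pic^\tau_{X/S}$ for some projective flat
$S$-scheme $X$ with geometrically integral fibers.
\end{theorem}

The assumption always holds after a finite separable extension of $K$,
and it is empty when $G_K$ is affine. Thus the theorem applies to all
flat affine commutative group schemes of finite type over $\bZ$. By base
change, the Witt groups $W_n$ are therefore Picard schemes over every
base. The theorem also applies to the N\'eron model of a semistable
abelian variety, with its component groups, and to all its other flat
separated group models of finite type.

We allow $R$ to be a field, and then there is no condition on $G$. In
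particular, all tori and all commutative real algebraic groups occur; both
cases are left open in \cite{Brion}. Our varieties have non-normal loci
of positive dimension in general, so there is no conflict with the
negative result \cite[Thm.~1.2]{Brion} on Witt groups.

The proof has two parts. We first embed $G$ as a closed subgroup in a
product $J$ of Jacobians of relative curves with integral fibers
(Theorem \ref{thm:embed}). Pinching yields a homomorphism which is an
embedding over $K$. At each remaining prime we add factors which force a
N\'eron blow-up of the image; they come from contracting a curve in a
closed fiber. We then embed $J/G$ in the same way, after a finite base
change, so that $G$ becomes the kernel of a homomorphism between products
of Jacobians. We show that this homomorphism is induced by morphisms from
curves to a variety $P$ with $\Pic^\tau_{P/S} = J$. A last pinching cuts
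out its kernel.

Descent then gives a statement with no assumption on the reduction.

\begin{theorem}\label{thm:second}
Let $S$ be as above, and let $G$ be any flat separated commutative
$S$-group scheme of finite type. Choose a finite Galois extension $K'/K$
over which the abelian quotient of $G_K$ has semistable reduction. Then
there exist a projective flat morphism $f : X \to S$, having a section
and satisfying $f_*\cO_X = \cO_S$ universally, and a closed immersion of
groups $G \to \Pic^\tau_{X/S}$ which is an isomorphism away from the
primes where $K'/K$ is wildly ramified. In particular,
$G \cong \Pic^\tau_{X/S}$ if $R$ contains $\bQ$.
\end{theorem}

Some cases remain open. We do not know whether semistability can be
dropped from Theorem \ref{thm:first}, nor whether the wild primes must be
excluded in Theorem \ref{thm:second}. Also, Brion's theorem holds over
any locally noetherian base, whereas our arguments need a Dedekind base.

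Section \ref{sec:pinch} computes the Picard functors of some pinched
schemes and of symmetric powers. Section \ref{sec:curves} contains the
geometric constructions: a Bertini theorem valid in all fibers at once,
the realization of homomorphisms by morphisms, and the contraction step.
Section \ref{sec:models} deals with models of groups. The embedding
theorem and the two theorems above are proved in Section \ref{sec:sub}.

\section{Pinching and symmetric powers}
\label{sec:pinch}

\subsection{Conventions}

We fix $R$, $K$ and $S$ as above; products are taken over $S$. A
\emph{group} is a flat separated commutative $S$-group scheme of finite
type. A \emph{family} is a projective flat morphism $f : X \to S$,
equipped with a section, such that $f_*\cO_X = \cO_S$ universally. We set
$\Pic_X(T) = \Pic(X_T)/\Pic(T)$, and we denote by $\Pic^\tau_X$ the
subfunctor of classes which are numerically trivial on all geometric
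fibers.

A \emph{variety} is a family with geometrically integral fibers, whose
section lies in the smooth locus. Then $\Pic_X$ is a separated scheme,
and $\Pic^\tau_X$ is an open subgroup scheme of finite type
\cite[8.2, 8.4]{BLR}. A \emph{curve} is a variety $C$ of relative
dimension $1$. Its Jacobian $J_C = \Pic^\tau_C$ is smooth. We often use
that a morphism from a flat $S$-scheme to a separated one is determined
by its generic fiber.

\subsection{Equalizers}
\label{subsec:eq}

Let $X'$ be projective and flat over $S$, let $Z' \subset X'$ be a closed
subscheme, and let $\psi : Z' \to Z$ be a finite morphism to a projective
flat $S$-scheme. Assume that $\cO_Z \to \psi_*\cO_{Z'}$ is injective,
with $S$-flat cokernel. By \cite[Thm.~5.4]{Ferrand} we may pinch $X'$
along $\psi$. The resulting scheme $X$ is proper, and $\cO_X$ is the
kernel of the surjection $\cO_{X'} \to \cO_{Z'}/\cO_Z$. Hence $X$ is
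flat, its formation commutes with any base change $T \to S$, and
$\cO_{X_T} \subset \cO_{X'_T}$. So $X$ has geometrically integral fibers,
or satisfies $f_*\cO_X = \cO_S$ universally, whenever $X'$ does.

A line bundle on $X_T$ amounts to line bundles on $X'_T$ and $Z_T$
together with an isomorphism of their pull-backs to $Z'_T$; see
\cite[Thm.~2.2]{Ferrand} and \cite[\S 2]{Brion}. It is ample, or
numerically trivial, if and only if its pull-back to $X'_T$ is so.

\begin{lemma}\label{lem:eq}
Let $X$ be a family over $S$, let $S' \to S$ be a finite flat morphism of
Dedekind schemes, and let $Y$ be a family over $S'$. Let
$f_1,f_2 : Y \to X$ be $S$-morphisms which agree on the section of $Y$.
Then there exist a family $X^\natural$ and a morphism $X \to X^\natural$
which identifies $\Pic^\tau_{X^\natural}(T)$, for every $T$, with
\[ \{ L \in \Pic^\tau_X(T) \mid f_1^*L = f_2^*L
\text{ in } \Pic_{Y/S'}(T \times S') \}. \]
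If $X$ has geometrically integral fibers, then so has $X^\natural$.
\end{lemma}

\begin{proof}
Glue two copies of $Y$ along their sections to get a scheme $Z'$. Let
$\psi : Z' \to Y$ be the identity on each copy, and let $f : Z' \to X$ be
given by $f_1$ and $f_2$. Choose ample bundles $\cH_X$, $\cH_Y$ such that
$\psi^*\cH_Y \otimes f^*\cH_X^{-1}$ defines a closed immersion
$e : Z' \to \bP^m_S$. Embed $Z'$ in $X \times \bP^m$ by $(f,e)$, and
pinch along $\psi$ to get $X^\natural$. The ample bundle
$\cH_X \boxtimes \cO(1)$ descends, so $X^\natural$ is a family. A section
of $\bP^m$ gives the morphism $X \to X^\natural$.

A numerically trivial bundle on $(X \times \bP^m)_T$ comes from a bundle
$L$ on $X_T$. Descending it to $X^\natural_T$ amounts to choosing an
isomorphism $f_1^*L \cong f_2^*L$ which is the identity along the
section. Such an isomorphism exists exactly when the two classes agree.
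It is then unique, since $Y$ is a family over $S'$.
\end{proof}

\subsection{Symmetric powers}

Let $C$ be a curve with section $c$, and let
$C^{(n)} = C^n/\mathfrak{S}_n$, where $n \geq 1$. Since $C$ is flat, so
is $C^{(n)}$, and its formation commutes with base change. It is smooth
at the cycles supported in the smooth locus of $C$. Thus it is a variety,
with section $nc$. For a line bundle $L$ on $C_T$, the bundle
$L^{\boxtimes n}$ descends to a line bundle $\nu(L)$ on $C^{(n)}_T$.

\begin{lemma}\label{lem:sym}
{\rm (i)} For varieties $X$ and $Y$, we have
$\Pic^\tau_{X \times Y} = \Pic^\tau_X \times \Pic^\tau_Y$.

\noindent
{\rm (ii)} The scheme $C^{(n)}$ is Cohen--Macaulay, and $\nu$ induces an
isomorphism $J_C \to \Pic^\tau_{C^{(n)}}$.
\end{lemma}

\begin{proof}
(i) Restriction to the two axes is a split surjection. Its kernel is of
finite type, and is unramified by the K\"unneth formula for $H^1(\cO)$.
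So a point of the kernel over an algebraically closed field $k$ is killed
by some integer $d > 0$. It defines a morphism from $X_k$ to the affine
scheme $\Pic^\tau_{Y_k}[d]$, which must be constant. Hence the kernel is
trivial.

(ii) A geometric fiber of $C$ is finite and flat over $\bP^1$. So its
ring over an affine line is free over $k[t]$. The
$\mathfrak{S}_n$-invariants in the $n$th tensor power of this ring form a
direct sum of rings of invariants of Young subgroups in
$k[t_1,\ldots,t_n]$. These are free over the symmetric polynomials, which
proves the first assertion.

Let $q : C^n \to C^{(n)}$ be the quotient map. If $q^*N$ is trivial, then
$\mathfrak{S}_n$ acts on a generator through a character. This character
is trivial, as we see at $(c,\ldots,c)$, so the generator descends. Thus
$q^*$ embeds $\Pic^\tau_{C^{(n)}}$ in the invariants of $J_C^n$, that is,
in the diagonal. As $q^*\nu$ is the diagonal map, $\nu$ is an
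isomorphism.
\end{proof}

\section{Some constructions of curves}
\label{sec:curves}

\subsection{Hypersurface sections}

We use two results on a geometrically integral variety
$V \subset \bP^N$ of dimension at least $2$ over a field. The forms of
degree $d \geq 2$ that do not cut out a geometrically irreducible divisor
on $V$ lie in a closed subset of codimension at least $d-1$
\cite[Thm.~0.4]{Benoist}. Over a finite field, their proportion tends to
$0$ as $d \to \infty$ \cite[Thm.~1.1]{CP}.

\begin{lemma}\label{lem:bertini}
Let $Z \subset \bP^N_S$ be a closed subscheme, smooth along a section
$z$, with geometrically irreducible fibers of dimension $r \geq 2$. Let
$W \subset \bP^N_S$ be a closed subscheme, finite over $S$ and disjoint
from $z$. For all large $d$, every section of $\cO_W(d)$ extends to a
form $F$ of degree $d$ vanishing on $z$, such that $Z \cap V(F)$ is
smooth along $z$ and has geometrically irreducible fibers of dimension
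$r-1$.
\end{lemma}

\begin{proof}
The conormal module of $z$ in $Z$, twisted by $\cO(d)$, is projective of
rank at least $2$. So it has a nowhere vanishing section. We prescribe
this section as the differential of $F$ along $z$. Together with the
other conditions, this prescribes $F$ on the union $W_1$ of $W$ and the
first infinitesimal neighborhood of $z$ in $Z$. It also ensures the
assertions on smoothness and dimension.

For large $d$, the forms with this restriction are the $R$-points of an
affine bundle $\bA$ over $S$. For each $s \in S$, the fiber $\bA_s$ maps
onto the affine space of forms over $k(s)$ with the prescribed restriction
to $W_{1,s}$. The codimension of that space is bounded independently of
$s$ and $d$. Call a point of $\bA$ \emph{good} if it cuts out a
geometrically irreducible scheme, and \emph{bad} otherwise. The bad
points form a constructible set. For large $d$, it has codimension at
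least $2$ in every $\bA_s$, by Benoist's theorem.

We claim that, for large $d$, every $\bA_s$ has a good rational point.
This is clear when $k(s)$ is infinite. For finitely many $s$ with finite
residue field it follows from the theorem of Charles and Poonen, because
our conditions have a fixed positive density. So we may assume that $K$
is infinite, and shrink $S$.

By Bertini's theorem over $K$, we then have a flat closed subscheme
$Y \subset Z$ with the following properties. Its fibers are geometrically
integral curves, it is set-theoretically cut out by $r-1$ hyperplanes, it
misses $W_1$, and it meets the non-smooth locus of $Z$ in a scheme finite
over $S$. Let $k(s)$ have $q$ elements. The group $\Pic(Y_s)$ is a
quotient of a ray class group of the normalization, whose genus and
conductor are bounded independently of $s$. Let $h$ be the order of its
degree zero part. By Weil's bound for $L$-functions (see
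\cite[Chap.~9]{Rosen}), each class of degree $m$ contains
$(q^m + O(q^{a+m/2}))/(mh)$ primes, where $a$ and the implied constant do
not depend on $s$.

So, for $d$ large independently of $s$, some section of $\cO_{Y_s}(d)$
has as its divisor a single closed point $y$. As $y$ has large degree,
$Y_s$ and $Z_s$ are smooth there. By Serre vanishing for $Y \sqcup W_1$,
this section comes from some $F \in \bA(k(s))$. Every irreducible
component of $Z_s \cap V(F)$ meets $Y_s$, and hence contains the regular
point $y$. Thus $Z_s \cap V(F)$ is irreducible. It has a smooth rational
point, so it is geometrically irreducible. This proves the claim, and
also the lemma when $R$ is a field.

Otherwise, we finish by the usual argument for strong approximation. Let
$B$ be the closure of the bad locus in $\bA_K$, and choose
$F_0 \in \bA(R)$ outside $B$. It is good away from a finite set of
primes. By the Chinese remainder theorem, the $F_1 \in \bA(R)$ that are
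good at these primes are Zariski dense. As $B$ has codimension at least
$2$, we may choose $F_1$ so that the line through $F_0$ and $F_1$ misses
$B$. Away from finitely many primes, $F_0 + t(F_1-F_0)$ is then good for
all $t$. At each remaining prime it is good for $t=0$ or for $t=1$.
Choose $t \in R$ with these residues.
\end{proof}

\begin{remark}\label{rem:hull}
Let $Z$ be projective over $S$ and smooth along a section, with
geometrically irreducible fibers of constant dimension. Assume that $Z_K$
is Cohen--Macaulay. The closure of $Z_K$ has a finite $S_2$-ification
$Z^+$ \cite[IV, 5.11]{EGA}, which agrees with $Z$ over the generic fiber
and over the smooth locus. The fibers of $Z^+$ are geometrically
irreducible, generically smooth and without embedded points. Hence $Z^+$
is a variety.
\end{remark}

\subsection{Homomorphisms of Jacobians}

For smooth curves over a field, the next result is the classical
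description of homomorphisms by correspondences. We need it for singular
curves over $S$.

\begin{proposition}\label{prop:lift}
Let $C$, $Y$ be curves and let $\phi : J_C \to J_Y$ be a homomorphism.
For all large $n$, there exists a morphism $f : Y \to C^{(n)}$ such that
$f^* \circ \nu = \phi$, and such that $f$ sends the generic point of $Y$
to the smooth locus.
\end{proposition}

\begin{proof}
Let $U \subset C$ be the smooth locus. The morphism $U \to J_Y$ given by
$x \mapsto \phi(\cO(x-c))$ defines a line bundle $M$ on $U \times Y$.
Choose sufficiently ample bundles $\cH_C$ and $\cH_Y$, the first one
trivial along $c$, so that $M \otimes (\cH_C \boxtimes \cH_Y)$ is
generated by sections $\zeta_1,\ldots,\zeta_m$. By noetherianity, there
is an integer $e$ such that, on each fiber $U_y$ with $y \in Y$, each
$\zeta_j$ is either zero or of order less than $e$ at $c$. Choose
sections $u,v$ of $\cH_C$ such that $v$ has no zero on $c$, while $u$
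vanishes on $c$ but on no fiber of $C$. Set
\[ \zeta = \sum_{j=1}^m \zeta_j \, u^{je} v^{(m-j)e}. \]
The non-zero terms have distinct orders at $c$. So $\zeta$ does not
vanish identically on any $U_y$.

Let $F$ be the function field of $Y$, let $D \subset U_F$ be the divisor
of $\zeta$, and let $n$ be its degree. Then $D$ defines a rational map
$f : Y \dashrightarrow U^{(n)}$. We show that it is a morphism to
$C^{(n)}$ inducing $\phi$. Larger values of $n$ are then obtained by
adding multiples of $c$.

Let $R'$ be a local ring of $R$, or an algebraic closure $\bar K$, and
extend scalars to $R'$. Let $L$ be a line bundle of large degree $d$ on
$C$, and let $\bV$ be the affine space of its sections. The sections of
$\nu(L)$ are the symmetric tensors in $H^0(L)^{\otimes n}$, and they
generate $\nu(L)$. The dual module consists of the forms of degree $n$ on
$\bV$. The associated morphism from $C^{(n)}$ to projective space sends
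$D$ to the form $\Nm_D : \sigma \mapsto \Nm_{D/F}(\sigma)$, which is
defined up to $F^*$. Put
\[ N_L = \phi(L(-dc)) \otimes \cH_Y^{d}. \]
We claim that, up to a common factor, the coefficients of $\Nm_D$ are
sections of $N_L$ without common zero.

Let $\bV^\circ \subset \bV$ be the open set of non-zero sections whose
zeros lie in $U$. It meets every fiber. Thus $\Pic(\bV^\circ) = 0$ and
$\cO(\bV^\circ) = R'[\bV][1/\rho]$ for a primitive polynomial $\rho$. The
universal zero scheme $E \subset U \times \bV^\circ$ is finite and flat
of degree $d$ over $\bV^\circ$. The norm of $M$ along
$E \times Y \to \bV^\circ \times Y$ has class $\phi(\cO(E-dc))$, as one
checks after a faithfully flat base change which makes $E$ a sum of
sections. Hence the norm $w$ of $\zeta$ is a section of the pull-back of
$N_L$ to $\bV^\circ \times Y$. By the choice of $\zeta$, it does not
vanish identically over any $y \in Y$.

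On $\bV^\circ_F$, the functions $w$ and $\Nm_D$ have the same divisor,
namely the direct image of the intersection cycle of $E$ and
$D \times \bV^\circ$. The irreducible factors of $\rho$ stay irreducible
over $F$, since the generic fiber of $Y$ is geometrically integral. After
multiplying $w$ by integral powers of these factors, we therefore have
$w \in F^* \Nm_D$. Let $\Spec B \subset Y$ be an open set on which $N_L$
is trivial. Then
\[ w \in B[\bV][1/\rho] \cap F[\bV] = B[\bV], \]
because the primitive polynomial $\rho$ is not a zero divisor on the
module $(F/B)[\bV]$. So the coefficients of $w$ are sections of $N_L$,
and they have no common zero. This proves the claim.

First take $L = \cO(dc)$ over the local rings of $R$, with $d$ so large
that $\nu(L)$ is very ample. The claim shows that $f$ is a morphism. Next
take any $L$ of large degree over $\bar K$. The claim gives
$f^*\nu(L) \cong N_L$. Dividing two such relations, we get
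$f^* \circ \nu = \phi$ on $J_C(\bar K)$, and hence on the smooth scheme
$J_C$.
\end{proof}

\subsection{Contracting a curve in a closed fiber}

In this subsection $R$ is not a field, and $s$ is a closed point of $S$.

\begin{proposition}\label{prop:contract}
Let $P$ be a Cohen--Macaulay variety, and let $Y \subset P_s$ be a curve
over $k(s)$ which meets the smooth locus of $P$. Let $G$ be a group and
$\alpha : G \to \Pic^\tau_P$ a homomorphism such that $G_s \to J_Y$ is
zero. Then there exist a curve $C$ and a homomorphism $\beta : G \to J_C$
with the following property. If $G^+ \subset \Pic^\tau_P \times J_C$ is
the schematic image of $(\alpha,\beta)$, then the composite map
$G^+_s \to \Pic^\tau_{P_s} \to J_Y$ is zero.
\end{proposition}

The point is that $G^+_s$ may be larger than the image of $G_s$.

\begin{proof}
\emph{Step 1: contracting $Y$.}
Choose a very ample bundle $\cH$ on $P$ with $H^1(Y,\cH^n) = 0$ for all
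$n \geq 1$. Let $g_0,\ldots,g_m$ be sections of $\cH$ which embed $P$,
and let $f_1,\ldots,f_q \in H^0(\cH^d)$ generate the ideal of $Y$ in $P$.
On $\bP(\cO \oplus \cH^{\oplus q(m+1)})$ we have coordinates $w$ and
$v_{ij}$, which are sections of $\cO(1)$ and of
$\cO(1) \otimes \cH^{-1}$ respectively. The equations
\[ f_i \, w + \sum_{j=0}^m g_j^{d+1} v_{ij} = 0
\qquad (1 \leq i \leq q) \]
are everywhere linearly independent. They define a projective bundle $P'$
over $P$, of relative dimension $r \geq 2$ over $S$. Lift the section of
$P$ to a section $z$ of $P'$ on which $w = 0$.

The zero scheme of the $v_{ij}$ in $P'$ is a copy of $Y$, disjoint from
$z$. Let $I$ be its ideal. As $w$ trivializes $\cO(1)$ on $Y$, the sheaf
$I^n/I^{n+1}$ is a quotient of a sum of copies of $\cH^n|_Y$. Therefore
\begin{equation}\label{eqn:van}
H^1(Y,I^n/I^{n+1}) = 0 \qquad (n \geq 1).
\end{equation}
The sections $w$ and $g_l v_{ij}$ of $\cO(1)$ have no common zero. They
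define a morphism on $P'$ which has $Y$ as a scheme-theoretic fiber, and
whose other fibers are finite. Let $\kappa : P' \to P''$ be its Stein
factorization. It contracts $Y$ to a point $o$ and is an isomorphism
elsewhere. Moreover $\fm_o \cO_{P'} = I$.

\emph{Step 2: descending $\alpha$.}
Let $\cL$ be the line bundle on $G \times P'$ defined by $\alpha$. By
assumption, $G$ is covered by affine open sets $T$ such that $\cL$ is
trivial on $T \times Y$. By (\ref{eqn:van}) and the flatness of $T$, a
generator lifts to all infinitesimal neighborhoods of $T \times Y$. By
the theorem on formal functions, $\cL$ is then trivial near every fiber
of $G \times P' \to G \times P''$. So it descends to $G \times P''$.

\emph{Step 3: the curve.}
At the generic point of $Y$, the local ring of $P'_s$ is regular of
dimension $r-1$. Choose $a_1,\ldots,a_{r-1} \in \fm_o$ which generate its
maximal ideal. Apply Lemma \ref{lem:bertini} $r-1$ times, starting from
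$P''$, with $W = \Spec(\cO_{P'',o}/\fm_o^2)$. We get hypersurfaces whose
local equations at $o$ are the $a_i$ modulo $\fm_o^2$. Their intersection
$Z \subset P''$ is smooth along $z$, and its fibers are geometrically
irreducible of dimension $1$.

The scheme $Z' = \kappa^{-1}(Z)$ is cut out by $r-1$ equations in the
Cohen--Macaulay scheme $P'$, and has fibers of dimension $1$. So it is
flat, with Cohen--Macaulay fibers. The fiber $Z'_s$ is the union of $Y$
and the strict transform of $Z_s$, and it agrees with $Y$ at the generic
point of $Y$. Hence all fibers of $Z'$ are geometrically reduced and
connected.

Put $C = \Spec_Z \kappa_*\cO_{Z'}$. This scheme is flat over $S$, finite
over $Z$, and isomorphic to $Z$ away from $o$. Since $\cO_{C_s}$ embeds
in $\kappa_*\cO_{Z'_s}$, the fiber $C_s$ is geometrically reduced. Thus
$C$ is a curve. Step 2 gives a morphism $\beta : G \to \Pic_C$. Over $K$
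it is the composite of $\alpha$ with pull-back along $C_K \to P_K$. So
$\beta$ is a homomorphism to $J_C$.

\emph{Step 4: the schematic image.}
The morphisms $Z' \to P$ and $Z' \to C$ yield two line bundles on
$G^+ \times Z'$. Let $N$ be their quotient, normalized to be trivial
along $z$. It is trivial over $G^+_K$, and numerically trivial on all
fibers. As these are geometrically reduced and connected, a non-zero
section of $N$ on a fiber has no zero.

By \cite[III, 7.7.6]{EGA}, the functor of sections of $N$ has the form
$\Hom(\cQ,-)$ for a coherent sheaf $\cQ$ on $G^+$. Evaluation along $z$
gives a map $\cO_{G^+} \to \cQ$, which is surjective by the previous
paragraph. It is bijective over $K$ and $G^+$ is flat, so it is
bijective. Hence $N$ has a section equal to $1$ along $z$, and this
section trivializes $N$. The two maps $G^+ \to \Pic_{Z'}$ therefore
agree. The second one restricts to zero on $Y$, because $Y$ maps to a
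point of $C$.
\end{proof}

\section{Models of groups}
\label{sec:models}

\subsection{Extending homomorphisms}

The first lemma is the argument of Waterhouse and Weisfeiler
\cite[Thm.~1.4]{WW}. It relies on the fact that a homomorphism of groups
which is an isomorphism over $K$ is an affine morphism
\cite[Prop.~2.3.2]{An}.

\begin{lemma}\label{lem:stop}
Let $R$ be a discrete valuation ring with residue field $k$. Consider
compatible homomorphisms of groups $G \to G_i$ and $G_{i+1} \to G_i$
$(i \geq 0)$, all of them isomorphisms over $K$. Assume that each
$G_{i+1,k} \to G_{i,k}$ factors through the schematic image of $G_k$.
Then $G = G_i$ for large $i$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer. Over an affine open subset of $G_0$, the
groups $G_i$ and $G$ have rings
$A_0 \subset A_1 \subset \cdots \subset A \subset A_0[1/\pi]$. Suppose
that $a \in A$ and $\pi a \in A_i$. Then $\pi a$ vanishes on the image of
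$G_k$, hence on $G_{i+1,k}$, and so $a \in A_{i+1}$. Thus the finitely
generated algebra $A$ is the union of the $A_i$.
\end{proof}

\begin{lemma}\label{lem:neron}
Let $G$ be a group, let $A$ be an abelian variety over $K$ with N\'eron
model $\cN$, and let $q : G_K \to A$ be a homomorphism. Then some
positive multiple of $q$ extends to a homomorphism $G \to \cN^0$.
\end{lemma}

\begin{proof}
The map $q$ extends over a dense open subset of $S$, and the component
groups of $\cN$ are finite. So we may assume that $R$ is a discrete
valuation ring, and it suffices to map $G$ to $\cN$. If the residue field
$k$ has characteristic $0$, then $G$ is smooth and $q$ extends. Assume
that $k$ has characteristic $p > 0$.

Let $G' \subset G \times \cN$ be the closure of the graph of $q$. By the
N\'eron property, $G'$ and $G$ have the same points over the strict
henselization $R^{\rm sh}$. Put $G_0 = G$. Let $H_i \subset G_{i,k}$ be
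the image of $G'_k$, and let $G_{i+1}$ be the dilatation of $G_i$ along
$H_i$ \cite[3.2]{BLR}. Then $G'$ maps to every $G_i$, and $G' = G_i$ for
large $i$ by Lemma \ref{lem:stop}.

For a prime $\ell \neq p$, multiplication by $\ell$ is \'etale on $G_i$.
So every geometric point of $\ell$-power order of $G_{i,k}$ lifts to
$G_i(R^{\rm sh})$, and therefore lies in $H_i$. It follows that the
reduced identity component of $(G_{i,k}/H_i)_{\bar k}$ has no
$\ell$-torsion, so it is unipotent. Hence $G_{i,k}/H_i$ is killed by an
integer $n_i > 0$. By the universal property of dilatations,
multiplication by $n_i$ lifts to a map $G_i \to G_{i+1}$. Composing these
maps gives $G \to G' \to \cN$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $G$ be a group, let $W$ be finite and flat over $S$, and let $E$ be
an extension of $G_W$ by $\bG_m$. Any splitting of $E$ over $W_K$ extends
over some finite flat $S$-scheme $W'$, equipped with a morphism
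$W' \to W$ which is an isomorphism over $K$.
\end{lemma}

\begin{proof}
The splitting is given by a character $\chi$ of $E_K$. The integral
closure $\tilde R$ of $R$ in $\cO(W_K)$ is the union of the possible
rings $\cO(W')$. So it suffices to show that $\chi^{\pm 1}$ are regular
on $E_{\tilde R}$. The ring $\tilde R$ contains the nilradical of
$\cO(W_K)$, and its quotient by this ideal is a product of Dedekind
domains. As $E$ is flat over $W$, we are reduced to a character of the
generic fiber of a group $E$ over a discrete valuation ring.

Let $\pi$ be a uniformizer, and let $n \geq 0$ be minimal such that
$h = \pi^n\chi$ is regular. Suppose that $n > 0$. Then $h$ is non-zero on
the closed fiber of $E$, so $h(x)h(y)$ is non-zero on the closed fiber of
$E \times E$. This contradicts $h(x)h(y) = \pi^n h(x+y)$. Hence $\chi$ is
regular, and likewise $\chi^{-1}$.
\end{proof}

\subsection{Semistable abelian varieties}

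We need a projective model with irreducible fibers. It is an instance of
Mumford's construction \cite{Mumford}, attached to a Voronoi polytope.
Such polytopes are used by Mitsui and Nakamura to compactify the whole
N\'eron model \cite{MN}. We derive the required properties directly from
the Fourier expansion of theta functions.

\begin{lemma}\label{lem:voronoi}
Let $A$ be an abelian variety over $K$ with semistable reduction, and let
$\cA$ be the identity component of its N\'eron model. There exist a
variety $P_0$ with generic fiber $A$, pointed by the origin, and a
homomorphism $\cA \to \Pic^\tau_{P_0}$ which is an isogeny over $K$.
\end{lemma}

\begin{proof}
Choose a rigidified ample line bundle $L$ on $\cA$. The modules
$V_m = H^0(\cA,L^m)$ are lattices in $H^0(A,L^m)$. For large $m$ we get
an immersion $\cA \to \bP(V_m)$. Let $P_1$ be the closure of its image.
We study $P_1$ at the finitely many primes of bad reduction. For this we
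may replace $R$ with a complete discrete valuation ring having separably
closed residue field $k$.

We recall the description of $V_m$ from \cite[Chap.~II, \S\S 4--6]{FC}.
The formal completion of $\cA$ is an extension of an abelian scheme $B$
by a split torus with character lattice $\Xi$. It is given by line
bundles $\cO_\xi \in \Pic^0(B)$, for $\xi \in \Xi$, and $L$ comes from an
ample bundle $M$ on $B$. There are a sublattice $\Lambda \subset \Xi$ of
finite index, a bilinear form $b : \Lambda \times \Xi \to \bZ$ which is
symmetric and positive definite on $\Lambda$, and a function
$a : \Lambda \to \bZ$ with $a(y+y') = a(y) + a(y') + b(y,y')$. Each
$\theta \in H^0(A,L^m)$ has an expansion $\sum \theta_\xi$, where
$\theta_\xi \in H^0(B,M^m \otimes \cO_\xi) \otimes K$. The coefficients
at representatives of $\Xi/m\Lambda$ can be chosen freely, and they
determine the others. Their valuations satisfy
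\begin{equation}\label{eqn:val}
v(\theta_{\xi+my}) = v(\theta_\xi) + m\,a(y) + b(y,\xi)
\qquad (y \in \Lambda).
\end{equation}
Finally, $\theta \in V_m$ if and only if all $\theta_\xi$ are integral.

The rational polytope
\[ \Delta = \{ \xi \in \Xi_\bR \mid a(y) + b(y,\xi) \geq 0
\text{ for all } y \in \Lambda \} \]
is a translate of a Voronoi cell. Its translates by $\Lambda$ tile
$\Xi_\bR$ face to face. Take $m \geq 2$ so divisible that $m\Delta$ is a
lattice polytope with a lattice point in the relative interior of every
face. Let $\bar A \to B_k$ be the toric bundle associated with $\Delta$.
It is a normal projective equivariant compactification of $\cA_k$. The
bundle $L^m$ extends to a line bundle $\bar L$ on $\bar A$ with
\[ H^0(\bar A,\bar L^n) = \bigoplus_{\xi \in nm\Delta \cap \Xi}
H^0(B_k,M^{nm} \otimes \cO_\xi). \]

By (\ref{eqn:val}), $V_m \otimes k$ is a subspace of $H^0(\bar L)$. It
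has no base point. Indeed, consider the orbit attached to a face of
$m\Delta$, and a lattice point $\xi$ in the relative interior of this
face. No other point of $\xi + m\Lambda$ lies in the face. By
(\ref{eqn:val}), every section of $M^m \otimes \cO_\xi$ on $B_k$ is thus
the restriction to this orbit of an element of $V_m \otimes k$. These
sections have no common zero, since $m \geq 2$.

Moreover, $h^0(\bar L^n)$ is asymptotic to
$[\Xi : nm\Lambda] \, h^0(B_k,M^{nm}) = h^0(A,L^{nm})$. So $\bar L$ has
the same degree as $L^m$ on $A$. The morphism $\bar A \to P_{1,k}$ is
birational onto its image, and this image has the same degree as
$P_{1,k}$. Hence $P_{1,k}$ is irreducible.

Return to the original ring $R$, with $m$ suitable for all bad primes.
Remark \ref{rem:hull} gives a variety $P_0 = P_1^+$. It is normal, and
$P_0 \setminus \cA$ has codimension at least $2$. For non-zero
$\theta \in V_m$, let $D_\theta \subset \cA \times P_0$ be the closure of
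the divisor of $(g,x) \mapsto \theta(x+g)$ on $\cA \times \cA$. These
Weil divisors are linearly equivalent. We show that they have no common
point, so that they are Cartier.

By the theorem of the square and normality, each product
$\theta(x+g)\theta'(x-g)$ extends to a section of $\cO(2)$ on
$\cA \times P_0$, up to a twist coming from $\cA$. It suffices to find
such a product that does not vanish at a given geometric point $(g,x)$
over a bad prime. Over $\bar k$, the normal variety $\bar A$ maps onto
the fiber of $P_0$; lift $x$ to $\bar x \in \bar A$. Choose
$\theta,\theta' \in V_m \otimes \bar k$ whose translates by $g$ and $-g$,
respectively, vanish neither at $\bar x$ nor on any boundary divisor.
Let $D$ be the sum of the divisors of these translates. The product pulls
back to a section of $\bar L^2$ on $\{g\} \times \bar A$, whose divisor
is $D$ plus an effective boundary divisor. The latter is numerically
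trivial, and hence zero. So the product does not vanish at $(g,x)$. By
bilinearity, the same holds for some $\theta,\theta' \in V_m$.

The line bundle $\cO(D_\theta) \otimes \cO(-1)$ now defines a morphism
$\cA \to \Pic_{P_0}$. Over $K$ it is the polarization attached to $L^m$.
So it is a homomorphism, and it lands in $\Pic^\tau_{P_0}$ because $\cA$
has connected fibers.
\end{proof}

\section{Subgroups of Jacobians}
\label{sec:sub}

\subsection{Embeddings}

Say that a group $G$ is \emph{semistable} if the abelian quotient of
$G_K$ has semistable reduction. The first step uses rigidified line
bundles, as in \cite{Onsiper} and \cite{Brion}.

\begin{proposition}\label{prop:generic}
For any semistable group $G$, there exist a curve $C$ and a homomorphism
$G \to J_C$ which is a closed immersion over $K$.
\end{proposition}

\begin{proof}
Let $A$ be the abelian quotient of $G_K$. Lemmas \ref{lem:neron} and
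\ref{lem:voronoi} give a homomorphism $\alpha : G \to \Pic^\tau_{P_0}$
and an exact sequence
\begin{equation}\label{eqn:ext}
0 \longrightarrow H \longrightarrow G_K
\stackrel{\alpha}{\longrightarrow} \widehat A \longrightarrow 0,
\end{equation}
where $H$ is affine and $\widehat A$ is the dual of $A$. Let $\cL$ be the
corresponding line bundle on $G \times P_0$, normalized along the section
of $P_0$. It defines an extension $E$ of $G_{P_0}$ by $\bG_m$.

Choose a finite-dimensional subcoalgebra of $\cO(H)$ which contains $1$
and generates $\cO(H)$ as an algebra. Its dual is a commutative
$K$-algebra $B$, and evaluation gives a character
$\chi : H_B \to \bG_{m,B}$. The induced map
$H \to \Res_{B/K}(\bG_m)/\bG_m$ has trivial kernel. By the Barsotti--Weil
formula \cite[Thm.~18.1]{Oort}, the push-out of (\ref{eqn:ext}) by $\chi$
is classified by a point of $A(B)$. The pull-back of $E$ to this point
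therefore has a splitting $\tau$, whose restriction to $H_B$ is $\chi$.
Take the closure of the graph of this point over an order of $B$, and
apply Lemma \ref{lem:split}. We obtain a finite flat model $W$ of
$\Spec B$ and a morphism $W \to P_0$, such that $\tau$ extends over $W$.

Embed $W$ in $P_0 \times \bP^m$ above a hyperplane of $\bP^m$, and choose
the section of $\bP^m$ outside this hyperplane. Using Lemma
\ref{lem:bertini} repeatedly, cut $P_0 \times \bP^m$ down to a scheme
$Z \supset W$ of relative dimension $1$. At each stage the generic fiber
$V$ is Cohen--Macaulay and geometrically integral. As long as
$\dim V \geq 2$, we choose the next degree $d$ so large that
$H^i(V,L(-d)) = 0$ for $i \leq 1$ and all $L \in \widehat A(\bar K)$.
This is possible by Serre duality and Serre vanishing. Restriction to the
hypersurface is then bijective on each $H^0(L)$, and injective on
$H^1(\cO)$. So the kernel of $\widehat A \to \Pic_{Z_K}$ has neither
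non-zero geometric points nor non-zero tangent vectors; it is trivial.

Let $W'$ be the closure of $W_K$ in the curve $Z^+$ of Remark
\ref{rem:hull}. It maps to $W$. Pinch $Z^+$ along $W' \to S$ to get a
curve $C$. Then $\Pic_C$ classifies the line bundles on $Z^+$ with a
trivialization along $W'$. So $g \mapsto (\cL_g,\tau(g))$ defines a
homomorphism $G \to J_C$. A point $g$ of its kernel over a $K$-scheme
lies in $H$, and $\chi(g)$ is a scalar. Hence $g = 0$.
\end{proof}

\begin{theorem}\label{thm:embed}
Every semistable group is isomorphic to a closed subgroup of a finite
product of Jacobians of curves.
\end{theorem}

\begin{proof}
Over a field this is Proposition \ref{prop:generic}. In general, that
proposition gives a homomorphism $G \to J_0$ to a product of Jacobians
which is a closed immersion away from finitely many primes. Adding
factors to $J_0$ preserves this property wherever it holds. So it
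suffices to treat one prime $s$.

Suppose that $G \to J_i = \prod_j J_{C_j}$ has been constructed. Let
$G_i$ be its schematic image, a group with generic fiber $G_K$. Let
$H_i \subset J_{i,s}$ be the image of $G_s$. By Proposition
\ref{prop:generic} over $k(s)$, the quotient $J_{i,s}/H_i$ embeds in
$J_Y$ for some curve $Y$ over $k(s)$. Put
\[ P = \prod_j C_j^{(n)} \times \bP^m. \]
By Lemma \ref{lem:sym}, $P$ is Cohen--Macaulay and $\Pic^\tau_P = J_i$.
Apply Proposition \ref{prop:lift} over $k(s)$ to each factor, and embed
$Y$ in $\bP^m_{k(s)}$. For large $n$ and $m$, this gives a closed
immersion $Y \to P_s$ which meets the smooth locus, and which induces the
given map $J_{i,s} \to J_Y$ with kernel $H_i$.

Proposition \ref{prop:contract} now provides a homomorphism
$G \to J_{i+1} = J_i \times J_C$ such that $G_{i+1,s} \to G_{i,s}$
factors through $H_i$. By Lemma \ref{lem:stop}, we have $G = G_i$ over
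$\cO_{S,s}$ for large $i$, and hence over a neighborhood of $s$.
\end{proof}

\subsection{Realizations}

\noindent
{\sc Proof of Theorem \ref{thm:first}}.
By Theorem \ref{thm:embed}, $G$ is a closed subgroup of some
$J = \prod_i J_{C_i}$. The quotient $Q = J/G$ is a scheme by
\cite[Thm.~4.C]{An}, and it is flat, separated and of finite type. By the
semistable reduction theorem \cite[Exp.~IX, Thm.~3.6]{SGA7}, $Q$ becomes
semistable over the normalization $S'$ of $S$ in some finite separable
extension of $K$. Apply Theorem \ref{thm:embed} to $Q_{S'}$. We obtain
finitely many curves $Y_j$ over $S'$ and homomorphisms
$\phi_j : J_{S'} \to J_{Y_j}$, whose kernels intersect in $G_{S'}$.

Put $P = \prod_i C_i^{(n)}$, so that $\Pic^\tau_P = J$. For large $n$,
Proposition \ref{prop:lift} over $S'$ gives morphisms $f_j : Y_j \to P$
inducing the $\phi_j$. Let $f'_j : Y_j \to S' \to P$ be the morphism
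which agrees with $f_j$ on the section of $Y_j$. It induces the zero map
to $J_{Y_j}$. Starting from $P$, apply Lemma \ref{lem:eq} to the pairs
$(f_j,f'_j)$ in turn, composing them with the morphisms already
constructed. We get a family $X$ with geometrically integral fibers, and
a morphism $\iota : P \to X$ which identifies $\Pic^\tau_X(T)$ with
\[ \{ x \in J(T) \mid x_{T \times S'} \in G(T \times S') \}. \]
This is $G(T)$, since $S' \to S$ is faithfully flat. \qed

\medskip

\noindent
{\sc Proof of Theorem \ref{thm:second}}.
Let $S' = \Spec R'$ be the normalization of $S$ in $K'$, and let $\Gamma$
be the Galois group. Embed $G_{S'}$ in a product $J$ of Jacobians of
curves over $S'$. After adding all conjugates of these curves, $\Gamma$
acts semilinearly on $J$ and the embedding is equivariant. The preceding
proof gives a morphism $\iota : P \to X'$ over $S'$ which identifies
$\Pic^\tau_{X'/S'}$ with $G_{S'} \subset J = \Pic^\tau_{P/S'}$. The group
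$\Gamma$ acts on $P$ and preserves its section. We equip $X'$ with the
image of that section.

Pinch $P$ and $X'$ along their sections, via $S' \to S$. An ample bundle
normalized along the section descends. So we get families $P_\vee$ and
$X'_\vee$ over $S$, a morphism $\iota : P_\vee \to X'_\vee$, and an
action of $\Gamma$ on $P_\vee$ which fixes the section. By Subsection
\ref{subsec:eq},
\[ \Pic^\tau_{X'_\vee}(T) = G(T \times S') \subset
J(T \times S') = \Pic^\tau_{P_\vee}(T), \]
and $\Gamma$ acts on $G(T \times S')$ through its action on $S'$. Apply
Lemma \ref{lem:eq} to the pairs $(\iota,\iota \circ \gamma)$ for all
$\gamma \in \Gamma$. This yields a family $X$ with
\[ \Pic^\tau_X(T) = G(T \times S')^\Gamma. \]
As $G$ is separated, it is a closed subgroup of the Weil restriction
$\Res_{S'/S}(G_{S'})$ \cite[7.6]{BLR}, and hence of $\Pic^\tau_X$.

Away from the wild primes, the trace $R' \to R$ is surjective. So
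$(B \otimes_R R')^\Gamma = B$ for every $R$-algebra $B$ lying over that
open set. Also, $\Gamma$ acts transitively on the fibers of
$T \times S' \to T$. Thus $T$ is the quotient of $T \times S'$ by
$\Gamma$ for every $T$ over that open set, and
$G(T \times S')^\Gamma = G(T)$. \qed

\begin{remark}
The semistability of $G$ was used only through Lemma \ref{lem:voronoi}.
The conclusion of that lemma is stable under products. It also holds for
every elliptic curve: take the minimal Weierstrass model, whose Jacobian
is the identity component of the N\'eron model. So Theorem
\ref{thm:first} remains true when the abelian quotient of $G_K$ is
isogenous to a product of a semistable abelian variety and arbitrary
elliptic curves. In particular, it holds for all groups of relative
dimension at most $1$.
\end{remark}

\begin{remark}
Separatedness is necessary in Theorem \ref{thm:first}. Flatness cannot be
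omitted either. Over a strictly henselian discrete valuation ring, let
$G \subset \bG_m$ be the union of the unit section and the closed fiber,
and let $\ell$ be a prime invertible in $R$. For any family $X$, the
$\ell$-torsion line bundles on the closed fiber lift to $\ell$-torsion
line bundles on $X$, by proper base change for $\mu_\ell$. The
non-trivial $\ell$-torsion points of the closed fiber of $G$ do not lift.
Hence $G$ is not of the form $\Pic^\tau_X$.
\end{remark}

\end{document}
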